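\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{An $H$ theorem for the nonequilibrium transition driven by heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ideal gas heated in its volume and divided by a movable adiabatic wall undergoes a
symmetry-breaking transition. The known extremum principles for this system compare stationary states
only. We construct a state function that decreases along the time-dependent evolution of the gas, at
uniform pressure and for arbitrarily strong heating. It depends on three global quantities and exists
for the conductivities $k\propto T^{\alpha}$, $0\le\alpha<c_V/k_B$. With it we prove that every initial
state relaxes to a stationary one. We determine all stationary states for any division of the
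particles. The transition occurs if and only if $\alpha<1$, and unequal populations turn it into a
single fold. For a wall of any mass and friction, the nondegenerate minima of the static
Helmholtz-like function are stable and its nondegenerate maxima are unstable. This last property fails
for some other conductivities, for which a minimum is unstable to oscillations.
\end{abstract}

\maketitle

Whether a driven system has a function that fixes the direction of its evolution is an old question of
nonequilibrium thermodynamics~\cite{GP,Landauer}. Steady state thermodynamics and global
thermodynamics~\cite{Oono,NS} look for potentials defined on stationary states. Continuum mechanics
offers relative energy functionals, which measure the distance from one chosen stationary
state~\cite{BMP}. Relaxation from arbitrary initial states has been proved for a compressible fluid
under weak thermal driving~\cite{FLS} and for an undriven adiabatic piston~\cite{FMNT}. These results do
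not cover a strongly driven gas in which several stationary states compete.

In equilibrium, the free energy of a system in a heat bath does two jobs. Its minima locate the stable
states. It also decreases in time during every spontaneous process, and this is why the minima are
reached. In this paper we find a function that does both jobs for a gas in a heat flow, on both sides
of a nonequilibrium transition.

The transition was discovered by Zhang \emph{et al.}~\cite{Zhang}. They heated an ideal gas of constant
conductivity $k_0$ at a rate $\lambda$ per unit volume, between plates at $x=\pm L$ held at temperature
$T_0$. A movable adiabatic wall divided the particles equally. They found that the wall leaves the
center at $\lambda L^2/k_0T_0\approx4.55344$, and they introduced a Helmholtz-like function $B$ whose
minima give its positions. Stability was judged from the pressures of the \emph{stationary} profiles on
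the two sides of a displaced wall. Later work gave a minimum energy principle, also for a
temperature-dependent conductivity~\cite{Holyst22}, an extension to shear flow~\cite{Makuch}, and a
second law of the form $-(P_1-P_2)\,\dd V_1\le0$~\cite{Holyst24}. These principles also refer to
sequences of stationary states. They leave open whether the gas relaxes to a stationary state at all,
and whether a minimum is stable when the temperature lags behind the wall.

Here we answer both questions from the time-dependent equations. The main result is the $H$ theorem,
Eq.~(\ref{Hdot}), together with the relaxation that follows from it (Theorem~3). We first give the
complete diagram of stationary states (Theorem~1) and their stability (Theorem~2).

The wall at $x_w$ divides the gas into chambers $i=1,2$ with lengths $L_{1,2}=L\pm x_w$ and particle
numbers $N_i>0$. We make two assumptions. The first is local equilibrium with Fourier's law. The
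pressure is $nk_BT$, the energy per particle is $ck_BT$, and the conductivity is
\begin{equation}
k=k_0(T/T_0)^{\alpha},\qquad 0\le\alpha<c .
\label{k}
\end{equation}
Reference~\cite{Zhang} has $c=3/2$ and $\alpha=0$. A dilute gas with pair potential $r^{-j}$ has
$\alpha=1/2+2/j$~\cite{CC}, which gives $1/2$ for hard spheres, $2/3$ for $r^{-12}$ soft spheres and $1$
for Maxwell molecules. The second assumption, also made in Ref.~\cite{Zhang}, is that mechanical
relaxation is much faster than heat conduction. The pressure $P_i(t)$ is then uniform in each chamber.
This is the low Mach number approximation~\cite{RB}. All fields depend on $x$ and $t$ only.

We measure temperature in units of $T_0$, length in $2L$, particle number in $N=N_1+N_2$, pressure in
$P_{eq}=Nk_BT_0/V$, time in $4L^2P_{eq}/k_0T_0$, and $\lambda>0$ in $k_0T_0/4L^2$. Thus
$N_1+N_2=L_1+L_2=1$. As in the theory of thermal instability~\cite{Meerson}, we label a layer of gas by
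the number $m\in[0,N_i]$ of particles between it and the movable wall. Its distance from that wall is
\begin{equation}
\xi(m,t)=\frac1{P_i}\int_0^mT\,\dd m',\qquad \xi(N_i,t)=L_i .
\label{xi}
\end{equation}
Let $\Phi(T)=(T^\alpha-1)/\alpha$, with $\Phi=\ln T$ for $\alpha=0$. The heat flux is $-P_i\Phi(T)_m$,
where the subscripts $m$ and $t$ denote derivatives. The energy balance per particle,
$cT_t+P_i(T/P_i)_t=P_i\Phi_{mm}+\lambda T/P_i$, becomes
\begin{equation}
(c+1)T_t=P_i\,\Phi(T)_{mm}+q_iT,\qquad q_i=\frac{\lambda+\dot P_i}{P_i},\qquad
T_m(0,t)=0,\quad T(N_i,t)=1 .
\label{heat}
\end{equation}
A wall with mass $M\ge0$ and friction coefficient $\gamma\ge0$ obeys
\begin{equation}
M\ddot x_w+\gamma\dot x_w=P_1-P_2 .
\label{wall}
\end{equation}
We call the wall \emph{free} if $M=\gamma=0$. Then $P_1=P_2=P=\int T\,\dd m$. Here and below, an
integral without limits is summed over both chambers. An \emph{admissible} profile is a positive
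function $T(m)$ that lies in the Sobolev space $H^2$ in each chamber and satisfies the boundary
conditions. Stability and local minima refer to the $H^2$ norm.

The stationary states are described by one function,
\begin{equation}
G(z)=(1+z^2)^{-b/2}\int_0^z(1+y^2)^{b/2-1}\,\dd y,\qquad b=\frac{1-\alpha}{1+\alpha}.
\label{G}
\end{equation}
If the wall is clamped, the stationary pressures are
\begin{equation}
P_i^{st}=\frac{N_i}{\ell\,G(L_i/\ell)},\qquad \ell^2=\frac{2}{(1+\alpha)\lambda}.
\label{Pst}
\end{equation}
We define $B(x_w)$, up to a constant, by $B'=P_2^{st}-P_1^{st}$. For $\alpha=0$ this is the function of
Ref.~\cite{Zhang}. Its critical points are the stationary states of the system with a movable wall.

\medskip
\noindent\textbf{Theorem 1 (stationary states).}
\emph{For $\alpha\ge1$ there is exactly one stationary state, and it has $B''>0$. For $\alpha<1$ let
$z_c$ be the unique positive root of $bzG(z)=1$, and define, in the original units,
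\begin{equation}
\frac{\lambda_cL^2}{k_0T_0}=\frac{2z_c^2}{1+\alpha}.
\label{lc}
\end{equation}
There is a threshold $\lambda_f$ that equals $\lambda_c$ for $N_1=N_2$ and increases strictly to
infinity with $|\ln(N_1/N_2)|$. For $\lambda<\lambda_f$ there is exactly one stationary state, with
$B''>0$. For $\lambda>\lambda_f$ there are exactly three, with $B''>0$ at the outer two and $B''<0$ at
the middle one. For $N_1\ne N_2$ the two new states are born in a fold, away from the old one. For
$N_1=N_2$ they branch continuously from the center, with
\begin{equation}
\Big(\frac{x_w}{L}\Big)^2\simeq\frac{3(1+z_c^2)}{(4+b)z_c^2}\,\frac{\lambda-\lambda_c}{\lambda_c}
\qquad(\lambda\downarrow\lambda_c).
\label{sqrt}
\end{equation}}

The proof is in Appendix~\ref{A}. For $\alpha=0$ we have $z_c=\sinh y$ with $y\tanh y=1$, and
Eq.~(\ref{lc}) gives the value $4.55344$ of Ref.~\cite{Zhang}. That paper left unequal populations for
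further study and suggested that a continuous transition may survive there. When the chambers differ
only in their populations, it does not.

\medskip
\noindent\textbf{Theorem 2 (stability).}
\emph{Let $M\ge0$ and $\gamma\ge0$ be arbitrary. A stationary state with $B''>0$ is exponentially stable
under small perturbations of Eqs.~(\ref{xi})--(\ref{wall}). A stationary state with $B''<0$ is unstable.
It has exactly one growth rate with positive real part, and this rate is real.}
\medskip

The proof is in Appendix~\ref{D}. It uses the power law~(\ref{k}), and some such hypothesis is needed.
In Appendix~\ref{E} we construct a smooth positive $k(T)$ and a wall with $M,\gamma>0$ for which a state
with $B''>0$ has a growing oscillatory mode. A static extremum principle therefore cannot decide
stability by itself.

We now turn to the free wall and to states far from the stationary ones. Let $J_i=-P\Phi_m(N_i)$ be the
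heat flux leaving chamber $i$. Integration of Eq.~(\ref{heat}) gives
$(c+1)\,\dd(PL_i)/\dd t=(\lambda+\dot P)L_i-J_i$, and hence
\begin{equation}
c\dot P=\lambda-J_1-J_2,\qquad (c+1)P\dot x_w=L_1J_2-L_2J_1 .
\label{balance}
\end{equation}
At fixed $x_w$ and $P$, the fluxes can be given any values by changing the profile near the plates. The
wall can thus move either way from any position. No nonconstant function of $x_w$ alone, and in
particular not $B$, is monotonic along all solutions.

The function that is monotonic depends on three global quantities. They are the pressure, the second
moment of the gas about the wall, and the volume average of $\Phi$:
\begin{equation}
P=\int T\,\dd m,\qquad I=\int\xi^2\,\dd m,\qquad \phi=\frac1P\int T\,\Phi(T)\,\dd m .
\end{equation}
With $\beta=(c-\alpha)/(c+1)\in(0,1)$ and $\kappa=(3c+1)/(c+1)\in(1,3)$, we form
\begin{equation}
Q=\lambda IP^{\kappa-1},\qquad W=P^\beta(\beta\phi-1),\qquad R=\frac\lambda P-\frac\phi I .
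\label{QWR}
\end{equation}
We define effective values $P_*>0$ and $\phi_*>0$ by
\begin{equation}
P_*^\kappa\phi_*=Q,\qquad P_*^\beta(\beta\phi_*-1)=W .
\label{star}
\end{equation}
These equations have exactly one solution. It gives the values that $P$ and $\phi$ would take, at the
same $Q$ and $W$, if the stationary relation $R=0$ held. The state function is
\begin{equation}
\cH=\frac{c+1}{1+\alpha}\left[\frac{1-\alpha}{1+3\alpha}\ln g-\ln P_*\right],\qquad
g=1+\frac{1+3\alpha}2\,\phi_* .
\label{H}
\end{equation}
Its definition requires no knowledge of the stationary profiles.

\medskip
\noindent\textbf{Theorem 3 ($H$ theorem).}
\emph{Let the wall be free, and let $\lambda>0$, $N_1/N_2$ and the admissible initial profile be
arbitrary.}

\emph{(a) The solution exists for all $t>0$ and satisfies
\begin{equation}
\frac{\dd\cH}{\dd t}=-\frac{1}{gP_*^\beta}\left[(c+1)^2P^\beta D+\frac{P_*^\beta-P^\beta}{\beta}\,R\right],
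\qquad D=\int\Big(\xi_t-\frac{\dot I}{2I}\,\xi\Big)^2\dd m .
\label{Hdot}
\end{equation}
Both terms in the bracket are nonnegative, and their sum vanishes only in a stationary state.}

\emph{(b) As $t\to\infty$, the solution converges in $C^2$ to one of the stationary states of Theorem~1.}

\emph{(c) A stationary state with $B''>0$ is a strict local minimum of $\cH$ among all admissible
profiles. A stationary state with $B''<0$ is not a local minimum. The global minimum of $\cH$ is attained
at a stationary state.}
\medskip

Equation~(\ref{Hdot}) is derived in Appendix~\ref{B}. Global existence and part (b) are proved in
Appendix~\ref{C}, and part (c) in Appendix~\ref{D}.

Close to equilibrium $\cH$ has a familiar meaning. For $\lambda=0$ and $T=1+\tau$ with small $\tau$,
Eq.~(\ref{star}) gives $\phi_*=0$ and $P_*=P(1-\beta\phi)^{1/\beta}$. Expanding Eq.~(\ref{H}), we get
\begin{equation}
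\cH=\frac{c+1}2\int\tau^2\,\dd m-\frac12\Big(\int\tau\,\dd m\Big)^2+O(\tau^3).
\end{equation}
To this order $\cH$ equals the excess of $U-T_0S=\int[cT-(c+1)\ln T]\,\dd m+\ln P+\text{const}$ over
the equilibrium Helmholtz free energy.

In conclusion, the heated gas with a free wall obeys a second law in the dynamical sense. One function
decreases in every process, it distinguishes the stable states from the unstable one, and it excludes
sustained oscillations and chaos at any heating rate. The results concern planar states with uniform
pressure in each chamber, so sound waves, viscous stresses and convection are outside their scope. For a
wall with inertia or friction we have proved local stability only. We do not know whether
Eq.~(\ref{Hdot}) has an analogue for such a wall.

\appendix

\section{Derivation of the stationary states and of the transition point}\label{A}

Here we prove Theorem~1. The stationary equation $(T^\alpha T_\xi)_\xi=-\lambda$ and the boundary
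conditions give $T^{1+\alpha}=1+(L_i^2-\xi^2)/\ell^2$. Put $z_i=L_i/\ell$. In
$N_i=P_i\int_0^{L_i}\dd\xi/T$ we substitute $\xi=\ell y\,[(1+z_i^2)/(1+y^2)]^{1/2}$ and obtain
Eq.~(\ref{Pst}). The pressures are equal when
\begin{equation}
F(z_1)\equiv\ln G(z_1)-\ln G(2\bar z-z_1)=\ln\frac{N_1}{N_2},\qquad
\bar z=\frac1{2\ell}\propto\sqrt\lambda .
\label{F}
\end{equation}
On $(0,2\bar z)$ the function $F$ runs from $-\infty$ to $+\infty$ and is odd about $\bar z$. With
$\psi=G'/G$ we have $F'=\psi(z_1)+\psi(z_2)$, and in a stationary state
\begin{equation}
B''=\frac P\ell\,[\psi(z_1)+\psi(z_2)]=\frac P\ell\,F' .
\label{B2}
\end{equation}
Differentiating Eq.~(\ref{G}) once and twice gives
\begin{equation}
(1+z^2)G'=1-bzG,\qquad -\psi'=\psi^2+\frac{(2+b)z\psi+b}{1+z^2}.
\label{ric}
\end{equation}
If $\alpha\ge1$, then $b\le0$. Hence $G'>0$ and $F'>0$, and the stationary state is unique.

Now let $0<b\le1$. Then $G$ vanishes at $0$ and at infinity, so $\psi$ has a zero. By Eq.~(\ref{ric}),
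$\psi'<0$ wherever $\psi\ge0$. The zero $z_c$ is therefore unique, $\psi$ decreases from $+\infty$ to $0$
on $(0,z_c]$, and $\psi<0$ beyond $z_c$. For each $v>z_c$ there is a unique $u(v)<z_c$ with
$\psi(u)=-\psi(v)$. Thus $F'$ vanishes exactly when $z_1=z_2=z_c$ or $\{z_1,z_2\}=\{u(v),v\}$.
Equation~(\ref{ric}) gives
\begin{equation}
-\psi'(u)>\psi(u)^2+\frac b{1+u^2}>\psi(v)^2+\frac b{1+v^2}>-\psi'(v).
\end{equation}
Since $-\psi'(u)>0$, it follows that $1+u'(v)=1-\psi'(v)/\psi'(u)>0$. So $u+v$ increases strictly from
$2z_c$ to infinity.

For $\bar z<z_c$ we conclude that $F'>0$. For $\bar z=z_c$, $F'$ vanishes only at the center. For
$\bar z>z_c$, exactly one $v$ satisfies $u(v)+v=2\bar z$, it increases with $\lambda$, and
$F'(\bar z)<0$. In this case $F$ rises to $F_m=\ln[G(u)/G(v)]$, falls to $-F_m$, and rises again. Moreover
\begin{equation}
\frac{\dd F_m}{\dd v}=\psi(u)\,(1+u')>0 .
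\end{equation}
As $v\downarrow z_c$, $F_m\to0$. As $v\to\infty$, the bound $-bv/(1+v^2)<\psi(v)<0$ gives $u\to z_c$, and
so $F_m\to\infty$. The equation $F_m=|\ln(N_1/N_2)|$ therefore defines $\lambda_f$ uniquely. The number
of solutions of Eq.~(\ref{F}), the signs of $B''$ and the fold all follow from the shape of $F$.

The condition $\bar z=z_c$ is Eq.~(\ref{lc}). Finally,
$F(\bar z+y)=2\psi(\bar z)y+\psi''(\bar z)y^3/3+O(y^5)$, and Eq.~(\ref{ric}) gives
\begin{equation}
\psi'(z_c)=-\frac b{1+z_c^2},\qquad \psi''(z_c)=\frac{b(4+b)z_c}{(1+z_c^2)^2}.
\end{equation}
Solving $F=0$ with $y/\bar z=x_w/L$ yields Eq.~(\ref{sqrt}).

\section{Derivation of the $H$ theorem}\label{B}

Here we derive Eq.~(\ref{Hdot}) for a classical solution with a free wall. The pairing of an
entropy-like integral with a second moment is known from nonlinear diffusion~\cite{Otto,DT}. The
difficulty here is that the pressure varies in time. We first find two combinations whose balances do
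not contain $\dot P$. We then integrate a differential form in these two variables, as in the
classical construction of entropy.

Put $e=P\xi=\int_0^mT\,\dd m'$ and $h=\dot P/P$, so that $q=\lambda/P+h$. Integration of
Eq.~(\ref{heat}) from $0$ to $m$ gives
\begin{equation}
(c+1)e_t=P\Phi_m+qe .
\label{e}
\end{equation}
Since $e=0$ at $m=0$ and $\Phi=0$ at $m=N_i$, the integrations by parts below have no boundary terms. We
have $\int e^2\dd m=P^2I$ and $\int e\,\Phi_m\,\dd m=-P\phi$. Define
\begin{equation}
\rho=\frac{\int ee_t\,\dd m}{\int e^2\,\dd m}=h+\frac{\dot I}{2I}.
\end{equation}
Then $\int(e_t-\rho e)^2\dd m=P^2D$, and so $\int e_t^2\,\dd m=P^2(\rho^2I+D)$.

Multiplying Eq.~(\ref{e}) by $e$ and integrating, we obtain
\begin{equation}
(c+1)\rho-q=-\frac\phi I,\qquad\text{that is,}\qquad (c+1)\rho=R+h .
\label{virial}
\end{equation}
Multiplying it by $e_t$ instead, and using Eq.~(\ref{virial}), we obtain
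\begin{equation}
\int\Phi T_t\,\dd m=-\int\Phi_me_t\,\dd m=-P\big[(c+1)(\rho^2I+D)-q\rho I\big]=P\,[\rho\phi-(c+1)D].
\end{equation}
The power law enters through $\dd(T\Phi)/\dd T=1+(1+\alpha)\Phi$, which gives
$\dd(P\phi)/\dd t=\dot P+(1+\alpha)\int\Phi T_t\,\dd m$. With $1+\alpha=(1-\beta)(c+1)$ this becomes
\begin{equation}
\dot\phi=(1-\beta\phi)h+(1-\beta)\big[\phi R-(c+1)^2D\big].
\label{phidot}
\end{equation}
In terms of $Q$ and $W$, Eqs.~(\ref{virial}) and (\ref{phidot}) no longer contain $h$:
\begin{equation}
\frac{\dot Q}Q=\frac{2R}{c+1},\qquad
\dot W=(1-\beta)\big[(W+P^\beta)R-\beta(c+1)^2P^\beta D\big].
\label{QW}
\end{equation}

Next, Eq.~(\ref{star}) is equivalent to $f(P_*)=W$, where $f(p)=\beta Qp^{\beta-\kappa}-p^\beta$. This
function has $f'<0$ and runs from $+\infty$ to $-\infty$. Hence $P_*$ exists, is unique, and is smooth in
$Q>0$ and $W$. Direct substitution gives $f(P)-f(P_*)=\beta P^\beta IR$. Therefore
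\begin{equation}
(P_*^\beta-P^\beta)\,R\ge0 .
\label{sign}
\end{equation}

Let $h_*=\dot P_*/P_*$. Differentiating Eq.~(\ref{star}) and using the first of Eqs.~(\ref{QW}), we have
\begin{equation}
R=\frac{c+1}2\,\frac{\dot\phi_*}{\phi_*}+\frac{3c+1}2\,h_*,\qquad
\dot W=\beta P_*^\beta\big[\dot\phi_*+(\beta\phi_*-1)h_*\big].
\end{equation}
Also $W+P_*^\beta=\beta P_*^\beta\phi_*$ and $(1-\beta)(3c+1)/2-\beta=(1+3\alpha)/2$. It follows that
\begin{equation}
\dot W-(1-\beta)(W+P_*^\beta)R=\beta P_*^\beta\Big[\frac{1-\alpha}2\,\dot\phi_*-gh_*\Big]
=\beta(1-\beta)P_*^\beta\,g\,\dot\cH .
\end{equation}
Inserting $\dot W$ from Eq.~(\ref{QW}) gives Eq.~(\ref{Hdot}), and Eq.~(\ref{sign}) gives its sign.

If $\dot\cH=0$ at some instant, then $D=0$. Hence $e_t=\rho e$, and differentiation in $m$ gives
$T_t=\rho T$. At the plates $T=1$ and $T_t=0$, so $\rho=0$ and the state is stationary.

For $\alpha=0$ there is also a second monotonic quantity, of the type known for nonlocal equations with
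an exponential source~\cite{BL}. Multiplying Eq.~(\ref{heat}) by $T_t/(PT)$ and integrating gives
\begin{equation}
\frac{\dd}{\dd t}\Big[\frac\lambda P+\frac12\int\Big(\frac{T_m}{T}\Big)^2\dd m\Big]
=h^2-\frac{c+1}P\int\frac{T_t^2}T\,\dd m\le0,
\end{equation}
by the Cauchy--Schwarz inequality. We do not use it below.

\section{Derivation of the relaxation to a stationary state}\label{C}

Here we prove global existence and Theorem~3(b). The letter $C$ denotes constants that may depend on the
parameters and on the initial state, but not on time. The norm $\|\cdot\|$ is that of $L^2(\dd m)$ over
both chambers.

\emph{Local solution.} By Eqs.~(\ref{heat}) and (\ref{balance}), $u=\Phi(T)$ satisfies
\begin{equation}
u_t=a\,u_{mm}+\frac{qT^\alpha}{c+1},\qquad a=\frac{PT^{\alpha-1}}{c+1},\qquad
q=\frac{(c+1)\lambda}{cP}+\frac1c\sum_iu_m(N_i),
\label{u}
\end{equation}
with $u_m(0)=u(N_i)=0$. The right-hand side is a smooth map from admissible profiles to $L^2$. Its
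derivative is $a\partial_m^2$ plus an operator bounded from $C^1$ to $L^2$, and so is sectorial with
compact resolvent. An equation with these properties has a local solution that is continuous in $H^2$,
and its existence time is uniform on compact sets of data (Ref.~\cite{Lunardi}, Sec.~8.1). The
regularity step below, applied on compact time intervals, shows that the solution is classical for
$t>0$. Hence $\cH(t)\le\cH(0)$ as long as the solution exists.

\emph{Upper bound on $P$.} The function $T\Phi(T)$ is convex and the total particle number is $1$.
Jensen's inequality gives $\phi\ge\Phi(P)$. Also $I\le1$. Whenever $R\ge0$ we thus have
$P\Phi(P)\le P\phi\le\lambda$, which bounds $P$ and hence $Q$. Since $\dot Q$ has the sign of $R$, we get
$Q\le C$ at all times. Next,
\begin{equation}
(1-\beta)\cH=\frac{1-\alpha}{1+3\alpha}\ln g+\frac{\ln\phi_*-\ln Q}\kappa,\qquad
\frac{1-\alpha}{1+3\alpha}>-\frac13,\qquad\frac1\kappa>\frac13 .
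\end{equation}
The upper bounds on $\cH$ and $Q$ therefore give $\phi_*\le C$. If $W>0$, then $\phi_*>1/\beta$ and
$P_*^\kappa<\beta Q$. Hence $W\le C$ in all cases. Finally $P^\beta[\beta\Phi(P)-1]\le W$ gives $P\le C$.

\emph{Lower bounds.} The potential temperature $\Theta=TP^{-1/(c+1)}$ obeys
\begin{equation}
(c+1)\Theta_t=\nu\,\Phi(\Theta)_{mm}+\frac\lambda P\,\Theta,\qquad\nu=P^{(c+\alpha)/(c+1)} .
\label{Theta}
\end{equation}
Its value $P^{-1/(c+1)}$ at the plates is bounded away from zero, and the source is positive. The
minimum principle gives $\Theta\ge1/C$. Since $P^{c/(c+1)}=\int\Theta\,\dd m$, we also get $P\ge1/C$ and
$T\ge1/C$.

\emph{Upper bound on $T$.} Let $\eta=\int_0^m\Theta\,\dd m'$. It is bounded and obeys
$(c+1)\eta_t=\nu\Phi(\Theta)_m+\lambda\eta/P$. Choose a constant $\Gamma>\sup_t\lambda/(\nu P)$ and put
\begin{equation}
Z=\frac{\Theta^{1+\alpha}}{1+\alpha}+\frac\Gamma2\eta^2,\qquad\text{so that}\qquad
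Z_m=\Theta\,[\Phi(\Theta)_m+\Gamma\eta].
\end{equation}
Suppose that the maximum of $Z$ on $[0,N_i]\times[0,t_1]$ is attained at $t>0$ and $m<N_i$. There
$Z_t\ge0$, $Z_m=0$ and $Z_{mm}\le0$. This includes $m=0$, where $Z_m$ always vanishes. Hence
$\Phi(\Theta)_m=-\Gamma\eta$ and $\Phi(\Theta)_{mm}\le-\Gamma\Theta$ at that point, and
\begin{equation}
(c+1)Z_t\le\Big(\frac\lambda P-\Gamma\nu\Big)\big(\Theta^{1+\alpha}+\Gamma\eta^2\big)<0 .
\end{equation}
This is a contradiction. So $Z$ is bounded by its initial values and its values at the plates, and
$T\le C$.

\emph{Regularity.} Now $u$ is bounded and $a_0\le a\le C$ with $a_0>0$. The boundary conditions give
$u_m(N_i)^2\le2\|u_m\|\|u_{mm}\|$ and $\|u_m\|^2\le\|u\|\|u_{mm}\|$. Therefore
\begin{equation}
|q|\le C\big(1+\|u_{mm}\|^{3/4}\big).
\label{q}
\end{equation}
Multiplying Eq.~(\ref{u}) by $-u_{mm}$ and using Young's inequality, we find
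$\dd\|u_m\|^2/\dd t+a_0\|u_{mm}\|^2\le C$. Since $\|u_m\|\le\|u_{mm}\|$, the norm $\|u_m\|$ is bounded,
and $u_{mm}$ and $u_t$ are bounded in $L^2$ on time intervals of length at most one. Consequently $u$ and
$a$ are uniformly H\"older continuous in $(m,t)$.

We reflect $u$ evenly at $m=0$ and regard Eq.~(\ref{u}) as a linear Dirichlet problem. We use three
standard facts, valid after discarding an arbitrarily short initial part of the time interval
(Ref.~\cite{LSU}, Chaps.~II and IV). A source bounded in $L^r$ gives $u_t$ and $u_{mm}$ bounded in $L^r$.
For $r>3$ this makes $u_m$ H\"older continuous. A H\"older continuous source gives H\"older continuous
$u_t$ and $u_{mm}$. By Eq.~(\ref{q}), a bound on $u_{mm}$ in $L^r$ bounds $q$ in $L^{4r/3}$. Two steps
lead from $r=2$ to $r=32/9>3$. Then $q$ is H\"older continuous, and so are $u_t$ and $u_{mm}$, uniformly
for $t\ge t_0>0$. The orbit thus stays in a compact set of admissible $C^2$ profiles, and the solution
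exists for all times.

\emph{Convergence.} By compactness $\cH$ is bounded below, so it tends to a limit. For any sequence
$t_n\to\infty$, a subsequence of the shifted solutions $u(\cdot,t_n+t)$, $|t|\le1$, converges together
with $u_t$ and $u_{mm}$. The limit is a solution along which $\cH$ is constant. By Appendix~\ref{B} it is
stationary. The set of limit points of the orbit is connected, and by Theorem~1 it has at most three
elements. It is therefore a single point.

\section{Analysis of the extrema of $B$ and $\cH$}\label{D}

Here we prove Theorem~2 and Theorem~3(c). We use a frequency-dependent compressibility, as is done for
gas bubbles near equilibrium~\cite{Prosperetti}. The point to be shown is that its spectral weights stay
positive in the heated gas.

\emph{Response of one chamber.} Consider perturbations $\delta T=T\theta(m)e^{st}$ and
$\delta P_i=P\varpi e^{st}$ of a stationary state, and put $\sigma=Ps/\lambda$. Let
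$\langle\cdot\rangle$ be the average over the volume of the chamber, that is, with weight
$T\,\dd m/(PL_i)$. The stationary profile obeys $\Phi_{mm}=-\lambda T/P^2$. Linearization of
Eqs.~(\ref{xi}) and (\ref{heat}) gives
\begin{equation}
[\Lambda-1+(c+1)\sigma]\,\theta=(\sigma-2)\varpi,\qquad
\frac{\delta L_i}{L_i}=\langle\theta\rangle-\varpi,\qquad
\Lambda\theta=-\frac{P^2}{\lambda T}(k\theta)_{mm},
\label{lin}
\end{equation}
with $k=T^\alpha$ and $\theta_m(0)=\theta(N_i)=0$. The operator $\Lambda$ is a positive, regular
Sturm--Liouville operator for the scalar product $\langle k\theta\bar\theta'\rangle$. Let
$\omega_1<\omega_2<\dots$ be its eigenvalues and $\theta_j$ its real orthonormal eigenfunctions.

Put $E_j=-P(k\theta_j)_m(N_i)/(\lambda L_i)$. This is nonzero, because $k\theta_j$ and its derivative
cannot vanish at the same point. Averaging the eigenvalue equation gives
$\omega_j\langle\theta_j\rangle=E_j$. Next we multiply it by $k$, average, and integrate twice by parts.
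Since $k_{mm}=-\alpha\lambda T/P^2$, the result is
$\omega_j\langle k\theta_j\rangle=E_j+\alpha\langle k\theta_j\rangle$. Hence
\begin{equation}
(\omega_j-\alpha)\langle k\theta_j\rangle=\omega_j\langle\theta_j\rangle\ne0 .
\label{key}
\end{equation}
The function $\theta_1$ does not change sign, so $\omega_1>\alpha$. All the weights
$w_j=\langle k\theta_j\rangle\langle\theta_j\rangle$ are therefore positive. Parseval's identity for the
functions $1$ and $1/k$ gives $\sum_jw_j=1$. Solving Eq.~(\ref{lin}) in this basis, we obtain
$\delta L_i/L_i=-\chi_i\varpi$, with
\begin{equation}
\chi_i(\sigma)=1-\sum_j\frac{(\sigma-2)w_j}{\omega_j-1+(c+1)\sigma}
=\frac c{c+1}+\frac1{c+1}\sum_j\frac{w_j(\omega_j+2c+1)}{\omega_j-1+(c+1)\sigma}.
\label{chi}
\end{equation}
The poles $\sigma_j=(1-\omega_j)/(c+1)$ are real and the residues are positive. Thus
$\operatorname{Im}\chi_i<0$ for $\operatorname{Im}\sigma>0$, and $\chi_i$ decreases along the real axis
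away from the poles. It tends to $c/(c+1)$ as $\sigma\to+\infty$. At a pole, Eq.~(\ref{lin}) forces
$\varpi=0$ and $\theta\propto\theta_j$, which agrees with $1/\chi_i=0$. Differentiation of the stationary
solution~(\ref{Pst}) with respect to $L_i$ gives
\begin{equation}
1/\chi_i(0)=z_i\psi(z_i).
\label{chi0}
\end{equation}

\emph{$\chi_i$ has no zeros with $\operatorname{Re}\sigma\ge0$.} Only real $\sigma$ need be considered.
The stationary equation is invariant under $T(m)\to\mu T(\mu^{(1-\alpha)/2}m)$. Differentiating at
$\mu=1$ shows that
\begin{equation}
\theta_0=1+\frac{1-\alpha}2\,\frac{mT_m}T=1-\frac{(1-\alpha)\lambda\,m\,\xi}{2PT^\alpha}
\end{equation}
solves the differential equation $\Lambda\theta_0=\theta_0$ with zero slope at $m=0$. At the plate,
$\theta_0=1-bz_iG(z_i)$, which has the sign of $\psi(z_i)$. For $\alpha\ge1$ we have $\theta_0\ge1$, and for
$\alpha<1$ the function $\theta_0$ is strictly decreasing. By Sturm's oscillation theorem, the number of
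eigenvalues below $1$ equals the number of zeros of $\theta_0$ in $(0,N_i)$.

If $\psi(z_i)\ge0$, there is no such zero and $\omega_1\ge1$. Every term in the last form of
Eq.~(\ref{chi}) is then positive for $\sigma\ge0$, apart from a possible pole at $0$. If $\psi(z_i)<0$,
there is one zero and $\omega_1<1<\omega_2$. By Eq.~(\ref{chi0}), $\chi_i(0)<0$. Hence $\chi_i$ is negative
on $[0,\sigma_1)$, and it is positive on $(\sigma_1,\infty)$. In neither case does it vanish.

\emph{The two chambers together.} The stiffness $K_i(s)=P/(L_i\chi_i)$ is therefore analytic for
$\operatorname{Re}s\ge0$. There, $\delta L_i$ determines the perturbation of the chamber uniquely, and
$\delta P_i=-K_i\delta L_i$. By Eq.~(\ref{wall}), the eigenvalues in this half-plane are the roots of
\begin{equation}
\Delta(s)\equiv Ms^2+\gamma s+K_1(s)+K_2(s)=0 .
\label{disp}
\end{equation}
If $\operatorname{Re}s\ge0$ and $\operatorname{Im}s>0$, the first two terms have nonnegative imaginary parts
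and the last two have positive ones. Together with complex conjugation, this excludes nonreal roots. On
$[0,\infty)$ the function $\Delta$ increases strictly and is eventually positive. By Eqs.~(\ref{B2}) and
(\ref{chi0}), $\Delta(0)=B''$. So there is no root if $B''>0$, and exactly one, which is positive, if
$B''<0$.

For $M>0$ or $\gamma>0$ the equations have the same form as Eq.~(\ref{u}), with $x_w$ and, if $M>0$,
$\dot x_w$ as additional unknowns. The linearization is again sectorial with compact resolvent, so its
spectrum consists of eigenvalues. We apply the principle of linearized stability for such equations
(Ref.~\cite{Lunardi}, Sec.~9.1). If all eigenvalues have negative real part, nearby solutions converge
exponentially. If one has positive real part, the state is unstable, and some nonstationary solution
tends to it as $t\to-\infty$. This proves Theorem~2.

For the free wall, $\cH$ decreases strictly along nonstationary solutions. If $B''>0$, every other
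profile close to the stationary one converges to it, and so has a larger $\cH$. If $B''<0$, the solution
that leaves the stationary state provides arbitrarily close profiles with a smaller $\cH$. Finally, by
Theorem~3(b), the value of $\cH$ at any profile is at least its value at one of the finitely many
stationary states. This proves Theorem~3(c).

\section{Analysis of a general conductivity}\label{E}

Here we show that Theorem~2 fails for some smooth $k(T)>0$. For general $k$, Eqs.~(\ref{heat}) and
(\ref{lin}) hold with $\Phi'=k/T$. Take the symmetric state, with $N_1=N_2$ and $L_1=L_2$, and put
$y=\xi/L_i$. The stationary profile satisfies $kT_y=-\lambda L_i^2y$. The transpose of $\Lambda$ with
respect to $\dd y$ is then $-A\partial_y^2+y\partial_y$, where $A(y)=kT/(\lambda L_i^2)$. Hence
\begin{equation}
\chi=1-(\sigma-2)\langle v\rangle,\qquad
-Av''+yv'+[(c+1)\sigma-1]v=1,\qquad v'(0)=v(1)=0 .
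\label{gen}
\end{equation}
Every smooth positive function of $y^2$ occurs as $A$. To see this, set
$T(y)=\exp\int_y^1y'\,\dd y'/A(y')$, $\lambda=1/[A(1)L_i^2]$ and $k(T(y))=\lambda L_i^2A(y)/T(y)$. Then
extend $k$ smoothly and positively to all temperatures.

Take $A=1/[\epsilon\,r(y)]$ and $(c+1)\sigma=\zeta/\epsilon$, with $\zeta=9\pi^2i/2$. The function
$V=v/\epsilon$ solves $-V''/r+\zeta V+\epsilon(yV'-V)=1$, which is a regular perturbation problem. As
$\epsilon\to0$,
\begin{equation}
\chi\to\frac{c+\langle Y\rangle}{c+1},\qquad\text{where}\qquad Y''=\zeta rY,\quad Y'(0)=0,\quad Y(1)=1 .
\end{equation}
The same scaling at $\sigma=0$ gives $\chi(0)\to1$.

First let $r=d^{-2}$ on $[1-d,1]$ and $r=0$ elsewhere. Then
\begin{equation}
\langle Y\rangle=\frac{1-d}{\cosh\sqrt\zeta}+d\,\frac{\tanh\sqrt\zeta}{\sqrt\zeta}
\;\longrightarrow\;\frac{i}{\sinh(3\pi/2)}\qquad(d\to0).
\end{equation}
Fix $d$ so small that $c+\langle Y\rangle$ has positive real and imaginary parts. Near this $r$, the
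solution $Y$ depends continuously on $r\in L^1$. The two inequalities therefore persist for a smooth
positive function $r$ of $y^2$. With that $r$ and small $\epsilon$ we have $B''=2K(0)>0$. At the same time
$\operatorname{Re}K>0$ and $\operatorname{Im}K<0$ at some $s=i\Omega$ with $\Omega>0$.

For nonreal $s$, the equation $Ms^2+\gamma s+2K(s)=0$ determines real numbers $M$ and $\gamma$ that depend
continuously on $s$. At $s=i\Omega$ they are $M=2\operatorname{Re}K/\Omega^2>0$ and
$\gamma=-2\operatorname{Im}K/\Omega>0$. They remain positive when $s$ is moved slightly into the right
half-plane. For this wall, a strict minimum of $B$ has a growing oscillatory mode.

\end{document}
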